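# HOLES IN THE TWO DIMENSIONAL t-J MODEL AT SMALL J/t: POLARONS, BINDING, AND CLUSTERING

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous results are presented for the square lattice t-J model near half-filling at small $J/t$. The energy of one hole is shown to be $-4t+2j_0\sqrt{\pi BJt}$ to leading order in $J/t$, where $j_0$ is the first zero of the Bessel function $J_0$ and $-BJ$ is the energy per site of the undoped system. Two holes are proved to bind for all sufficiently small $J>0$. At hole density $\delta$, the energy per hole above $-4t$ is bounded on both sides by multiples of $t\delta+\sqrt{Jt}$, and the spins around a typical hole are almost fully polarized. In the dilute limit, nearly all holes belong to clusters of at least three, which excludes a gas of single holes or of pairs. The main tool is an operator inequality that makes Nagaoka's mechanism quantitative for any number of holes. Macroscopic phase separation is not proved.

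**Contents.** I. Introduction and results. II. Techniques. III. One and two holes. IV. Finite hole density. V. Conclusions.

## I. Introduction and results

What happens to an antiferromagnet when a few holes are added is a basic question in the theory of the cuprates. Dagotto (1994) reviewed the answers obtained on small clusters. The energy of one hole followed the string picture, growing roughly as $J^{2/3}$. Two holes appeared to bind only above $J/t\sim0.3$. The evidence on phase separation at small $J/t$ was conflicting, and that corner of the phase diagram was left undecided. Here we study this corner without approximations.

### A. The model

On a finite set $D\subset\mathbb Z^2$, with open boundaries and no double occupancy, the Hamiltonian is

$$H_D=-t\sum_{\langle xy\rangle,\sigma}(\tilde c^\dagger_{x\sigma}\tilde c_{y\sigma}+{\rm h.c.})+J\sum_{\langle xy\rangle}\Big({\bf S}_x\cdot{\bf S}_y-\tfrac14n_xn_y\Big).\tag{1.1}$$

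We set $t=1$. Let $E_D(N)$ be the ground state energy with $N$ holes, and define

$$F_D(N)=E_D(N)-E_D(0)+4N .\tag{1.2}$$

The letter $\Lambda$ always denotes a square. By the usual subadditivity argument, $F_\Lambda(N)/|\Lambda|$ converges to a convex function $f(\delta)$ when $\Lambda$ grows and $N/|\Lambda|\to\delta$. Since $f(0)=0$, the chemical potential at which doping starts, measured from $-4$, is

$$\mu=\lim_{\delta\to0}f(\delta)/\delta=\inf_{\delta>0} f(\delta)/\delta .$$

The bulk energy per site at half-filling is written $-BJ$. Numerically $B\approx1.169$, but we use only the elementary bounds $1\le B\le2$. We put

$$\epsilon=\sqrt{\pi BJ},\qquad \delta_c=\sqrt{BJ/2\pi},\qquad R=\lceil J^{-13/48}\rceil .$$

The first positive zeros of the Bessel functions of order 0 and 1 are $j_0=2.4048\ldots$ and $j_1=3.8317\ldots$. Distances are measured in the maximum norm. The symbols $c,C$ denote positive absolute constants that may change from line to line.

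A *cell* $b$ is a square of $n=r^2$ sites taken from a fixed grid, with $r\ge4$ even. If it contains $m_b$ holes and has total spin $S_b$, its number of reversed spins is the operator

$$\lambda_b=\tfrac12(n-m_b)-S_b,\qquad 0\le\lambda_b\le n/2 .$$

### B. Previous work

The rigorous results closest to ours concern $J=0$. There one hole polarizes the whole lattice (Nagaoka, 1966), two holes do not bind (Chakravarty, Chayes, and Kivelson, 1991), and energy bounds exclude separation into undoped and hole-rich phases (Becca et al., 2000).

For small $J>0$, one hole is expected to form a ferromagnetic bubble. White and Affleck (2001) supported the resulting estimate $-4+9.2\sqrt J$ with density matrix renormalization group data. Numerical evidence that two holes stay bound at small $J$ was given by Maśka et al. (2012) and by Vidmar and Bonča (2013).

At finite density, Emery, Kivelson, and Lin (1990) proposed separation into an undoped antiferromagnet and a ferromagnet of density $\delta_c$. Related arguments appear in Visscher (1974), Ioffe and Larkin (1988), and Eisenberg et al. (2002). Numerical studies have disagreed (Hellberg and Manousakis, 1997; Shih, Chen, and Lee, 1998). For a recent account see Arovas et al. (2022).

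The physical picture and the trial states used below come from these works. Trial states give only upper bounds, however, and cannot establish binding or clustering. Our contribution is the lower bounds, for which we know of no earlier proof.

### C. Results

There is an absolute constant $J_*>0$ such that the following statements hold for $0<J\le J_*$.

**Theorem 1 (one hole).** For every $\Lambda$ of side at least $CJ^{-1/4}$,

$$\big|E_\Lambda(1)-E_\Lambda(0)+4-2j_0\epsilon\big|\le CJ^{13/24}.\tag{1.3}$$

**Theorem 2 (binding).** For the same $\Lambda$, the binding energy $\Delta_B=E_\Lambda(2)+E_\Lambda(0)-2E_\Lambda(1)$ satisfies

$$-2.82\,\epsilon\le\Delta_B\le-0.57\,\epsilon .\tag{1.4}$$

In any two hole ground state, the holes are within distance $4R$ of each other with probability at least $1-CJ^{1/24}$.

**Theorem 3 (finite density).** For $0<\delta\le1/2$,

$$c\,\delta(\delta+\sqrt J)\le f(\delta)\le C\,\delta(\delta+\sqrt J).\tag{1.5}$$

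For every cell size $r$, ground states on squares tiled by cells satisfy

$$\limsup_{\Lambda}\ \frac1N\sum_b\Big\langle m_b\frac{\lambda_b}{n}\Big\rangle\le Cr^2(\delta+\sqrt J)+\frac2{r^2}.\tag{1.6}$$

Both statements also hold at $J=0$.

Thus the cell containing a typical hole is almost fully polarized whenever $1\ll r\ll\min(\delta^{-1/2},J^{-1/4})$.

**Theorem 4 (clustering).** Consider the expected fraction of holes that have at most one other hole within distance $6R$. Let $p(\delta)$ be its largest bulk limit along ground states of density $\delta$. Then

$$p(\delta)\le0.84\quad(0<\delta\le\delta_c),\qquad\limsup_{\delta\to0}p(\delta)\le CJ^{1/24}.\tag{1.7}$$

A dilute gas of single holes or of bound pairs would instead give $p\to1$.

## II. Techniques

Let $h_x=1-n_x$, and let $a_{x\sigma}=\tilde c^\dagger_{x\sigma}$ be the operator that fills a hole. For any two distinct sites define

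$$T_{xy}=\sum_\sigma(a^\dagger_{x\sigma}a_{y\sigma}+{\rm h.c.}),\qquad K_{xy}=h_x+h_y-T_{xy}.$$

The operator $T_{xy}$ is unitary on states with exactly one hole on $\{x,y\}$ and vanishes on the others, so $K_{xy}\ge0$. Let $s_{xy}$ project on the two electron singlet. After changing the sign of the fermion operators on one sublattice,

$$H_D+4N=K_D-J\sum_{e\subset D}s_e,\qquad K_D=\sum_{e\subset D}K_e+\sum_{\langle xy\rangle:\,x\in D,\,y\notin D}h_x .\tag{2.1}$$

Here $e$ runs over nearest neighbor bonds. The number of bonds with exactly one end in $D$ is written $|\partial D|$.

### A. Cutting the lattice

Suppose two disjoint regions have definite particle numbers. The hopping between them then has zero expectation, and each exchange bond between them contributes between $-J$ and $0$. Product states therefore give

$$E_{D\cup D'}(N+N')\le E_D(N)+E_{D'}(N').\tag{2.2}$$

In particular, removing spins cannot lower the Heisenberg ground state energy. Hence, for any number of holes,

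$$-J\sum_{e\subset D}s_e\ge E_D(0),\qquad H_D+4N-E_D(0)\ge K_D\ge0 .\tag{2.3}$$

**Lemma 1.** Let $D_a$ be disjoint subsets of $D$, and $N=\sum_aN_a$.

(a) $F_D(N)\le\sum_a[F_{D_a}(N_a)+J|\partial D_a|]$.

(b) In a state with exactly $N_a$ holes in each $D_a$ and none elsewhere,
$$\langle H_D\rangle+4N-E_D(0)\ge\sum_a[F_{D_a}(N_a)-J|\partial D_a|].$$

(c) $\big|E_D(0)+BJ|D|\big|\le J|\partial D|/2$.

*Proof.* Cut the bonds leaving each $D_a$. For (a), bound $E_D(N)$ above by Eq. (2.2), and bound $E_D(0)$ below by replacing each cut bond by $-J$. For (b), bound $\langle H_D\rangle$ below by the same replacement, and bound $E_D(0)$ above by Eq. (2.2). The energy of the remaining region cancels in both cases.

For (c), place $D$ in a large torus and take the uniform mixture of its ground states. Every bond has the same energy, which tends to $-BJ/2$. Restricting this state to the $2|D|-|\partial D|/2$ bonds inside $D$ bounds $E_D(0)$ above. For the lower bound, replace the state in $D$ by the ground state of $H_D$. This affects $2|D|+|\partial D|/2$ bonds, whose new total energy is at most $E_D(0)$, and it cannot lower the energy of the torus. Finally use $B\le2$. ∎

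We also need a bound on the exchange energy of a cell:

$$\sum_{e\subset b}s_e\le4\lambda_b .\tag{2.4}$$

Both sides are spin rotation invariant, so it suffices to consider states with $S^z_b=S_b$. These have exactly $\lambda_b$ down spins, and $s_{xy}\le n_{x\downarrow}+n_{y\downarrow}$.

### B. Kinetic energy of a cell

Write $\hat K_b=\sum_{e\subset b}K_e$. The next inequality is the central step. It shows that both additional holes and reversed spins cost kinetic energy.

**Lemma 2.** There is an absolute constant $\kappa>0$ such that, on states with $m_b\ge1$,

$$\hat K_b\ge\frac{\kappa}{r^4}\Big[\frac n4(m_b-1)+\lambda_b-1\Big].\tag{2.5}$$

We first prove a bound for hopping of unlimited range and then compare it with nearest neighbor hopping. The anticommutator argument in the first step is of the type used by Brandt and Giesekus (1992). The second step uses the path method of Diaconis and Saloff-Coste (1993), which Morris and Raymer (2013) applied to the fifteen puzzle. We drop the index $b$ on $m$, $\lambda$ and $S$.

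#### 1. Long jumps

Let $M=\sum K_{xy}$, summed over all unordered pairs in $b$ that lie on opposite sublattices. Put $A_\sigma=\sum_{x\in b}a_{x\sigma}$ and $\Gamma=\sum_\sigma A_\sigma^\dagger A_\sigma$. Define $\Gamma'\ge0$ in the same way, with the sign of $a_{x\sigma}$ reversed on one sublattice. Expanding the products gives

$$2M=mn-\Gamma+\Gamma'\ge mn-\Gamma .\tag{2.6}$$

Operators on different sites anticommute, and $\sum_\sigma\{a_{x\sigma},a^\dagger_{x\sigma}\}=1+h_x$. Therefore $\Gamma\le n+m$. For $m\ge2$, using $\lambda\le n/2$, we obtain

$$2M\ge(m-1)(n-1)-1\ge\frac n4(m-1)+\lambda-1 .$$

For $m=1$, introduce an auxiliary spin one-half ${\bf s}$ and the map

$$V\Psi=|\!\downarrow\rangle\otimes A_\uparrow\Psi-|\!\uparrow\rangle\otimes A_\downarrow\Psi .$$

It commutes with spin rotations, and $V^\dagger V=\Gamma$. On the filled cell, $A_\sigma A^\dagger_{\sigma'}=\sum_x|\sigma\rangle\langle\sigma'|_x$. It follows that $VV^\dagger=n/2-2\,{\bf s}\cdot{\bf S}'$, where ${\bf S}'$ is the spin of the filled cell.

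At total spin $S$ we have $S'=S\pm\frac12$, and the eigenvalues of $VV^\dagger$ are $n/2+S+\frac32$ and $n/2-S+\frac12$. Since $S=(n-1)/2-\lambda$, this gives $\Gamma\le n+1-\lambda$. Thus, for every $m\ge1$,

$$2M\ge\frac n4(m-1)+\lambda-1 .\tag{2.7}$$

#### 2. From long jumps to short ones

For a permutation $\pi$ of the sites, let $U_\pi$ be the unitary that sends $c_{x\sigma}$ to $c_{\pi(x)\sigma}$ and fixes the electron vacuum. Then $\Pi_\pi={\rm sgn}(\pi)U_\pi$ is a unitary representation, which accounts for all fermionic signs.

A transposition satisfies $\Pi_{xy}h_x=h_y\Pi_{xy}$. It equals $T_{xy}$ when there is one hole on $\{x,y\}$, and $-1$ when there are two. For a state $\Psi$ define

$$d_{xy}=\|h_y\Psi-\Pi_{xy}h_x\Psi\| .$$

Then $d_{xy}^2=\langle K_{xy}+2h_xh_y\rangle$. Since $K_{xy}\ge2h_xh_y$,

$$\langle K_{xy}\rangle\le d_{xy}^2\le2\langle K_{xy}\rangle .\tag{2.8}$$

Suppose a nearest neighbor walk $x=z_0,z_1,\dots,z_l=y$ satisfies $\Pi_{z_{l-1}z_l}\cdots\Pi_{z_0z_1}=\Pi_{xy}$. Telescoping and unitarity give

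$$d_{xy}\le\sum_{i=1}^l d_{z_{i-1}z_i}.\tag{2.9}$$

To construct such a walk, regard the content of $x$ as the blank $\circ$ of a sliding puzzle. Regard the contents of all other sites, including other holes, as labeled tiles. We must exchange the blank with the tile $Y$ at $y$ and restore every other tile.

We use the classical solution of the fifteen puzzle. On a $4\times4$ board, a rearrangement is reachable exactly when the parity of the permutation of the sixteen squares equals the parity of the blank's displacement in lattice steps (Johnson and Story, 1879; Wilson, 1974). There are finitely many rearrangements, so the number of moves needed is bounded.

Let $x,y$ lie on opposite sublattices, and join them by a path that runs first horizontally and then vertically. Along it the contents read $\circ\,w_1\cdots w_{2k}\,Y$. Proceed as follows.

1. Slide the blank forward to obtain $w_1\cdots w_{2k}\circ Y$.
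2. Apply $k$ times the rearrangement $w\,w'\circ Y\to\circ\,Y\,w\,w'$. It is an even permutation, it moves the blank two steps, and its four sites lie in a $4\times4$ board inside $b$. It can therefore be done in a bounded number of moves with no other net change. The result is $\circ\,Y\,w_1\cdots w_{2k}$.
3. Slide the blank to the end, obtaining $Y\,w_1\cdots w_{2k}\,\circ$.

This walk has at most $Cr$ steps, uses each bond at most $C$ times, and stays within distance 3 of the path. By Eqs. (2.8) and (2.9) and the Schwarz inequality,

$$\langle K_{xy}\rangle\le Cr\sum_{e\subset b\ {\rm near\ the\ path}}\langle K_e\rangle .$$

A given bond is near the path only if it is near the row of $x$ or the column of $y$. This happens for at most $Cr^3$ pairs. Hence $M\le Cr^4\hat K_b$, and Eq. (2.7) proves Lemma 2. ∎

### C. Localization of the holes

Errors must be proportional to the number of holes rather than to the volume. We achieve this with IMS localization (Cycon et al., 1987).

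Let $\theta\ge0$ be a product of two tent functions, supported in $|x|\le R$ and normalized by $\sum_x\theta(x)^2=1$. For neighboring sites $x,y$ it satisfies $\sum_q[\theta(x-q)-\theta(y-q)]^2\le C/R^2$. For a multiset ${\bf q}$ of $N$ points of $\mathbb Z^2$ and a hole configuration $X=\{x_1,\dots,x_N\}$, define

$$\chi_{\bf q}(X)=\Big[\sum_{(q_1,\dots,q_N)}\prod_i\theta(x_i-q_i)^2\Big]^{1/2},$$

where the sum runs over the distinct orderings of ${\bf q}$. Then $\sum_{\bf q}\chi_{\bf q}^2=1$. If $X'$ differs from $X$ by one hop, the triangle inequality for the Euclidean norm gives

$$1-\sum_{\bf q}\chi_{\bf q}(X)\chi_{\bf q}(X')=\tfrac12\sum_{\bf q}[\chi_{\bf q}(X)-\chi_{\bf q}(X')]^2\le C/R^2 .$$

Only the hopping fails to commute with $\chi_{\bf q}$. The bond $\langle xy\rangle$ contributes an error of at most $C\langle h_x+h_y\rangle/R^2$. For normalized $\Psi$ we conclude that

$$\langle\Psi,H_\Lambda\Psi\rangle\ge\sum_{\bf q}\langle\chi_{\bf q}\Psi,H_\Lambda\chi_{\bf q}\Psi\rangle-CN/R^2 .$$

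For fixed ${\bf q}$, divide the $N$ squares $|x-q_i|\le R$ into groups connected by overlap. Let group $a$ contain $N_a$ squares, and let $D_a$ be the part of their union inside $\Lambda$. The sets $D_a$ are disjoint, and $|\partial D_a|\le CRN_a$.

Whenever $\chi_{\bf q}(X)\ne0$, the holes can be matched one to one with squares containing them. Thus $\chi_{\bf q}\Psi$ has exactly $N_a$ holes in $D_a$. Apply Lemma 1(b), and note that $R^{-2}$ and $JR$ are both at most $CJ^{13/24}$. For a ground state $\Psi$ we find

$$F_\Lambda(N)\ge\sum_{\bf q}\|\chi_{\bf q}\Psi\|^2\sum_aF_{D_a}(N_a)-CNJ^{13/24}.\tag{2.10}$$

### D. A lattice Faber-Krahn inequality

The Faber-Krahn inequality states that $|\Omega|\int|\nabla g|^2\ge\pi j_0^2\int g^2$ for a bounded open set $\Omega\subset\mathbb R^2$ and $g\in H^1_0(\Omega)$ (see Henrot, 2006). We need a version for lattice functions that are only approximately confined. Write $\mathcal E(u)=\sum_{\langle xy\rangle}[u(x)-u(y)]^2$.

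**Lemma 3.** Let $G$ be a finite union of cells. Let $u\ge0$ have finite support, with $\sum u^2=1$ and $\sum_{x\notin G}u(x)^2\le\gamma^3$, where $0<\gamma<1/2$. Then

$$|G|\,\mathcal E(u)\ge\pi j_0^2\big[1-C(\gamma+r^{-1}+\mathcal E(u))\big].\tag{2.11}$$

*Proof.* Put $v=\max(u-\gamma|G|^{-1/2},0)$. Then $\mathcal E(v)\le\mathcal E(u)$. Restricting to $G$ gives $\|v\|\ge\sqrt{1-\gamma^3}-\gamma\ge1-2\gamma$. By Chebyshev's inequality, $v$ is nonzero on at most $\gamma|G|$ sites outside $G$.

Cut every plaquette along the same diagonal, and let $g$ interpolate $v$ linearly on the triangles. Then $\int|\nabla g|^2=\mathcal E(v)$. The set where $g>0$ has area at most $[(1+1/r)^2+3\gamma]\,|G|$.

On a triangle with vertex values $v_1,v_2,v_3$,

$$\int g^2=\tfrac16\sum_iv_i^2-\tfrac1{24}\sum_{i<j}(v_i-v_j)^2 .$$

Summing over triangles gives $\int g^2\ge\|v\|^2-\mathcal E(v)/4$. The continuum inequality now yields Eq. (2.11). ∎

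## III. One and two holes

### A. Upper bounds

Take a disk of radius $\rho$, and let $D$ consist of the sites whose unit squares meet it. If all spins in $D$ are parallel, the exchange energy vanishes. The holes are then free fermions governed by the lattice Dirichlet Laplacian.

The two lowest Dirichlet eigenvalues of the disk are $j_0^2/\rho^2$ and $j_1^2/\rho^2$. Let $\bar g$ denote the averages of a function $g$ over unit squares. The Schwarz and Poincaré inequalities give

$$\mathcal E(\bar g)\le\int|\nabla g|^2,\qquad\sum\bar g^2\ge\int g^2-\pi^{-2}\int|\nabla g|^2 .$$

By the min-max principle, the two lowest lattice eigenvalues exceed those of the disk by at most $C\rho^{-4}$.

Put $\nu_1=j_0^2$ and $\nu_2=j_0^2+j_1^2$. For $N=1,2$, parts (a) and (c) of Lemma 1 give

$$F_\Lambda(N)\le\nu_N/\rho^2+\pi BJ\rho^2+C(\rho^{-4}+J\rho).$$

Choosing $\rho^4=\nu_N/(\pi BJ)$, we obtain

$$F_\Lambda(N)\le2\sqrt{\nu_N}\,\epsilon+CJ^{3/4}.\tag{3.1}$$

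### B. Lower bound for a droplet

The competition between area and kinetic energy resembles that in the Wiener sausage problem (Donsker and Varadhan, 1975). Here the polarized region is not given in advance, because the holes rearrange the spins. We identify it through the numbers $\lambda_b$, which change by at most one in a hop.

**Lemma 4.** Let $N=1$ or $2$, and let $D_a$ be a region of Section II.C formed from $N$ squares. Then

$$F_{D_a}(N)\ge2j_0\sqrt N\,\epsilon-CJ^{13/24}.\tag{3.2}$$

#### 1. Division into cells

Let $r$ be the smallest even integer above $J^{-1/6}$, and put $\eta=J^{1/24}$. Let $D$ be the union of the cells that meet $D_a$, so that $|D|\le CR^2$. By Lemma 1(a), $F_{D_a}(N)\ge F_D(N)-CJR$. It therefore suffices to bound $F_D(N)$. Define

$$H'=K_D+\sum_{b\subset D}\Big[-J\sum_{e\subset b}s_e-E_b(0)\Big].$$

At most $2|D|/r$ bonds join different cells, and $E_D(0)\le\sum_bE_b(0)$. Hence

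$$H_D+4N-E_D(0)\ge H'-CJ^{15/24}.\tag{3.3}$$

#### 2. Selecting the polarized cells

Let $\varphi(\lambda)$ equal $0$ for $\lambda\le\eta n$, equal $\pi/2$ for $\lambda\ge2\eta n$, and be linear in between. For each union of cells $G\subset D$, set

$$\zeta_G=\prod_{b\subset G}\cos\varphi(\lambda_b)\prod_{b\subset D\setminus G}\sin\varphi(\lambda_b),\qquad\sum_G\zeta_G^2=1 .$$

The only terms of $H'$ that fail to commute with $\zeta_G$ are the hoppings $T_{xy}$ between two different cells $b,b'$. Such a hop adds or removes one electron in each cell. It changes both $S_b$ and $(n-m_b)/2$ by $\pm\frac12$, so it changes $\lambda_b$ by at most one. The same holds for $\lambda_{b'}$.

Let $P_\xi$ be the joint spectral projectors of $(\lambda_b,\lambda_{b'})$. In $\sum_G\zeta_GT_{xy}\zeta_G$, the block $P_\xi T_{xy}P_{\xi'}$ is multiplied by

$$\cos[\varphi(\xi_1)-\varphi(\xi_1')]\,\cos[\varphi(\xi_2)-\varphi(\xi'_2)].$$

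For a nonzero block, this factor differs from 1 by at most $(\pi/2\eta n)^2$. Each $\xi$ is coupled to at most nine values of $\xi'$, and $T_{xy}$ acts only when a hole is on the bond. The error from this bond is therefore at most $C(\eta n)^{-2}\langle h_x+h_y\rangle$. Summing over bonds, for normalized $\Psi$,

$$\langle\Psi,H'\Psi\rangle\ge\sum_G\langle\zeta_G\Psi,H'\zeta_G\Psi\rangle-CJ^{14/24}.\tag{3.4}$$

#### 3. Energy at fixed $G$

Take expectations in a nonzero state $\zeta_G\Psi$, normalized to one. Cells in $G$ have $\lambda_b\le2\eta n$, and for them we use Eq. (2.4) and Lemma 1(c). For the other cells we use Eq. (2.3). The result is

$$\langle H'\rangle\ge\langle K_D\rangle+J|G|\,(B-8\eta-2/r).\tag{3.5}$$

If $\langle K_D\rangle\ge2j_0\sqrt N\epsilon$, this is already the required bound. We may therefore assume $\langle K_D\rangle\le C\sqrt J$.

Define $u(x)=\sqrt{\langle h_x\rangle/N}$, with $u=0$ outside $D$. The Schwarz inequality gives $|\langle T_{xy}\rangle|\le2\sqrt{\langle h_x\rangle\langle h_y\rangle}$. Hence

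$$\langle K_D\rangle\ge N\mathcal E(u),$$

a lattice form of the inequality of Hoffmann-Ostenhof and Hoffmann-Ostenhof (1977).

Cells outside $G$ have $\lambda_b\ge\eta n\ge2$. For them Lemma 2 gives $\langle\hat K_b\rangle\ge\kappa\eta\langle m_b\rangle/2r^2$. Therefore

$$\sum_{x\notin G}u(x)^2\le\frac{2r^2}{\kappa\eta}\langle K_D\rangle\le CJ^{3/24}.$$

In particular $G$ is not empty, and Lemma 3 applies with $\gamma=CJ^{1/24}$. Equation (3.5) becomes

$$\langle H'\rangle\ge(1-CJ^{1/24})\Big[\frac{N\pi j_0^2}{|G|}+BJ|G|\Big]\ge(1-CJ^{1/24})\,2j_0\sqrt N\epsilon .$$

This holds for every $G$. Together with Eqs. (3.3) and (3.4), it proves Lemma 4. ∎

### C. Energy of a hole and binding of holes

For $N=1$, Eqs. (2.10) and (3.2) give a lower bound that matches Eq. (3.1). This proves Theorem 1.

For $N=2$ there is either one group of two squares or two groups of one. The same equations give

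$$2\sqrt2\,j_0\epsilon-CJ^{13/24}\le F_\Lambda(2)\le2\sqrt{j_0^2+j_1^2}\,\epsilon+CJ^{3/4}.$$

Now $\Delta_B=F_\Lambda(2)-2F_\Lambda(1)$, and

$$(2\sqrt2-4)j_0=-2.817\ldots,\qquad2\sqrt{j_0^2+j_1^2}-4j_0=-0.571\ldots$$

This proves Eq. (1.4) for small $J$.

Let $w$ be the total weight in Eq. (2.10) of the terms with two groups. For the terms with one group, Lemma 1(a) gives $F_{D_a}(2)\ge F_\Lambda(2)-CJR$. It follows that

$$w\,[4j_0\epsilon-F_\Lambda(2)]\le CJ^{13/24},$$

so $w\le CJ^{1/24}$. Holes more than $4R$ apart always lie in different groups. This completes the proof of Theorem 2.

The bound state is not the compact pair found at large $J$. Since $K_{xy}\ge2h_xh_y$, the probability that the holes are nearest neighbors is at most $F_\Lambda(2)/2\le C\sqrt J$.

## IV. Finite hole density

### A. Ground state energy

#### 1. Upper bound

In a fully polarized state, a hole of momentum ${\bf k}$ has energy at most $-4+k_x^2+k_y^2$. Filling a disk in momentum space gives $f(\delta)\le2\pi\delta^2+BJ$. Convexity between $0$ and $\delta_c$ then reproduces the estimate of Emery, Kivelson, and Lin (1990),

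$$\mu\le f(\delta)/\delta\le2\sqrt2\,\epsilon\qquad(0<\delta\le\delta_c).\tag{4.1}$$

For $\delta\ge\delta_c$ we have $BJ\le2\pi\delta^2$. The upper bound in Eq. (1.5) follows.

#### 2. Fermi pressure

Tile $\Lambda$ by cells. Lemma 2 for $m_b\ge2$, and positivity for $m_b\le1$, give

$$\hat K_b\ge\kappa(m_b-1)/8r^2$$

for all $m_b$. Summing over cells, as in the method of Dyson and Lenard (1967), and using Eq. (2.3), we obtain

$$f(\delta)\ge\frac{\kappa}{8r^2}\Big(\delta-\frac1{r^2}\Big).$$

The smallest allowed $r$ with $r^2\ge2/\delta$ gives $f(\delta)\ge c\,\delta^2$. Thus no choice of spin background can remove the Fermi pressure of the holes.

#### 3. Magnetic cost

Now let $J>0$, and let $r$ be the largest even integer with $4Jr^4\le\kappa$. In Eq. (2.1), replace $K_\Lambda$ by the smaller operator $\sum_b\hat K_b$. The resulting operator conserves every $m_b$, so we may fix these numbers.

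Cut the exchange bonds around each occupied cell, at a cost of at most $4rJ$ per cell. By Eq. (2.2), the remaining undoped region has energy at least $E_\Lambda(0)-\sum_{b\ {\rm occupied}}E_b(0)$.

By Eqs. (2.4) and (2.5) and Lemma 1(c), each occupied cell then contributes to $F_\Lambda(N)$ at least

$$\frac{\kappa(m_b-1)}{4r^2}+\Big(\frac\kappa{r^4}-4J\Big)\lambda_b-\frac\kappa{r^4}+J(r^2-6r)\ \ge\ c\sqrt J\,m_b .$$

The last step uses that $r$ is of order $J^{-1/4}$ and that the coefficient of $\lambda_b$ is nonnegative. Hence $f(\delta)\ge c\,\delta\sqrt J$. Averaging this with the previous bound completes the proof of Eq. (1.5).

### B. Spin polarization

For $m_b\ge1$, the inequality $\lambda_b\le n/2$ and Lemma 2 give

$$m_b\lambda_b\le\lambda_b+\frac n2(m_b-1)\le\frac{2r^4}\kappa\hat K_b+2 .$$

At most $N$ cells are occupied. In a ground state, $\sum_b\langle\hat K_b\rangle\le F_\Lambda(N)$ by Eq. (2.3). Summing over cells, dividing by $nN$ and using Eq. (1.5) gives Eq. (1.6). This completes the proof of Theorem 3.

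### C. Clustering of holes

We first bound the energy of an arbitrary group. Place disjoint translates of $D_a$ at a small positive density, each containing $N_a$ holes. Lemma 1(a) and the definition of $\mu$ imply

$$F_{D_a}(N_a)\ge\mu N_a-J|\partial D_a| .\tag{4.2}$$

For groups with $N_a\le2$, Lemma 4 gives an energy per hole of at least $\sqrt2j_0\epsilon-CJ^{13/24}$. The argument rests on the inequality

$$\sqrt2\,j_0=3.40\ldots>2\sqrt2=2.82\ldots,$$

which shows that these small groups cost more per hole than the bound (4.1) on $\mu$.

In a group of three or more squares, every square can be joined to two others by at most two overlaps. Every hole in such a group therefore has two other holes within distance $6R$. Consequently all holes counted by $p$ belong to groups with $N_a\le2$.

Insert Lemma 4 for the small groups and Eq. (4.2) for the others into Eq. (2.10). In the bulk limit,

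$$\frac{f(\delta)}\delta\ge\mu+p(\delta)\,(\sqrt2j_0\epsilon-\mu)-CJ^{13/24}.\tag{4.3}$$

As $\delta\to0$ the left side tends to $\mu$, while the factor multiplying $p$ is at least $0.57\epsilon$. This proves the second statement of Eq. (1.7). For $\delta\le\delta_c$, Eq. (4.1) and $\mu\ge0$ give

$$p(\delta)\le\frac{2\sqrt2\epsilon-\mu}{\sqrt2j_0\epsilon-\mu}+CJ^{1/24}\le\frac2{j_0}+CJ^{1/24}.$$

Since $2/j_0=0.831\ldots$, Theorem 4 follows.

### D. The one band Hubbard model

The energy estimates extend to the Hubbard model, with restrictions on size or density. We take $J=4/U$ and write the interaction as $U\hat d$, where $\hat d$ counts doubly occupied sites. Now $N$ is the number of electrons removed from half-filling.

**Corollary.** For large $U$, Eqs. (1.3) and (1.4) hold for the Hubbard model on squares of side between $CJ^{-1/4}$ and $J^{-2/3}$. Equation (1.5) holds in the bulk limit for $J\le\delta\le1/2$.

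*Proof.* Split the hopping as $W_0+W_++W_-$, according to the change in $\hat d$. Use the standard generator (MacDonald, Girvin, and Yoshioka, 1988)

$$\mathcal S=(W_+-W_-)/U+[W_++W_-,W_0]/U^2 .$$

Expand $e^{\mathcal S}He^{-\mathcal S}$ to second order in $\mathcal S$. Since $\mathcal S$ is anti-Hermitian, the remainder is bounded by the norm of the triple commutator, which is a sum of local terms. Up to an operator of norm $CJ^2|\Lambda|$, the result is

$$U\hat d+W_0+[W_+,W_-]/U .$$

This conserves $\hat d$, so fix its value $d$. There are then $N+d$ empty sites.

The last term differs from $-J\sum s_e$ by local terms of size $O(J)$ that vanish when all their sites are singly occupied. The difference is thus at most $CJ(N+2d)$. The hopping of doubly occupied sites has norm at most $4d$. Dropping it leaves a t-J model on a subset of $\Lambda$, whose energy is at least $E_\Lambda(N+d)$ by Eq. (2.2). Up to errors $C(JN+J^2|\Lambda|)$, we conclude that

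$$\min_{d\ge0}\,[E_\Lambda(N+d)+(U-C)d]\le E^{\rm Hub}_\Lambda(N)\le E_\Lambda(N).$$

For $N\le2$, Eqs. (2.3) and (3.1) give $E_\Lambda(N+d)\ge E_\Lambda(N)-4d-1$, so the minimum is at $d=0$. The same holds in the bulk limit, because $f$ is convex and nonnegative with $f(0)=0$, and hence nondecreasing. The errors are $O(J^{2/3})$ in the first case and $O(J\delta)$ per site in the second. Both are absorbed by the stated bounds. ∎

## V. Conclusions

At sufficiently small $J/t$, the following properties of the two dimensional t-J model are established.

- The ferromagnetic polaron gives the exact leading energy of one hole, including its coefficient. The string law does not extend to $J\to0$.
- Two holes bind, with an energy of order $\sqrt{Jt}$ uniformly in the lattice size. There is no critical coupling below which holes remain unbound, although an unbound window at intermediate $J/t$ is not excluded.
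- Doping starts at $\mu\le2.83\,\epsilon$, well below the one hole edge at about $4.81\,\epsilon$. The lightly doped ground state is therefore not obtained by filling the one hole band. By Theorem 4 it is not a dilute gas of pairs either.
- The energy per hole crosses over from order $\sqrt{Jt}$ to order $t\delta$ at $\delta\sim\sqrt{J/t}$. On both sides of the crossover, holes at low density have nearly ferromagnetic surroundings.

We have not shown that the clusters are macroscopic, and the constants in Eq. (1.5) do not match. Full phase separation thus remains open. The threshold $J_*$ produced by the proof lies far below the couplings of the cuprates, and no conclusion is drawn about superconductivity at those couplings.
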